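\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,comma,sort&compress,numbers]{natbib}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dto}{\overset{d}{\rightarrow}}

\title{\bf A Short Proof of the Error Bounds and Limit Laws for
Weighted Distributed Estimation under Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Chen obtained mean squared error (MSE) bounds and chi-squared limits for
a weighted distributed (WD) M-estimator, and for its debiased version, when the
data blocks have different distributions. This paper gives a short and
self-contained proof of these results. The randomness of each block is measured
by one scalar, the deviation of a sample mean from its expectation. The local
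estimator, its weight and its bias correction obey polynomial inequalities in
such a scalar at every sample point, and one bias--variance identity then gives
the MSE bounds. The ranges $K=o(N^{1/2})$ and $K=o(N^{2/3})$ for the number $K$
of blocks are retained, where $N$ is the total sample size, and the moment
conditions for the WD estimator are slightly weakened.
\end{abstract}

\section{Introduction}

When data are held at many sites and cannot be pooled, a common remedy is to
estimate a parameter at each site and to average the results. This
split-and-conquer (SaC) method was analyzed in \cite{ZDW} for M-estimation with
identically distributed blocks. Site-specific nuisance parameters were treated
in \cite{DNC} for parametric likelihoods.

For general M-estimation with heterogeneous blocks, Gu and Chen \cite{GC22,GC23}
proposed to weight the local estimators by their estimated inverse covariance
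matrices. Their main results are the MSE bounds and the chi-squared limits of
this weighted distributed (WD) estimator and of a debiased version (dWD). The
difficulty is that the weights are inverses of random matrices, have no
guaranteed moments, and depend on the estimators that they multiply, while the
number of blocks diverges. Guerre and Wang \cite{GW} recently studied estimated
weights for general local estimators. They assume eighth-moment bounds on the
estimators and the weights, rather than deriving such bounds from the objective
function.

This paper proves the results of Gu and Chen from three elementary lemmas. The
proof rests on the following observations.
\begin{enumerate}
\item The estimated weight and the estimated bias are fixed smooth functions of
a sample mean evaluated at the local estimator. One scalar deviation $D$
therefore controls each of them, and no separate perturbation analysis of the
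matrices involved is needed.
\item The parameter space is bounded, so an expansion with error $O(D^j)$ for
small $D$ holds automatically for large $D$. Expectations can thus be taken over
the whole sample space, where centered terms have mean exactly zero.
\item Atypical weights can be replaced block by block with their population
values. This keeps the blocks independent and makes the weights bounded. A crude
variance bound then suffices, and only the mean of the remainder has to be
estimated sharply.
\end{enumerate}
For the WD estimator, the bias and the variance are both bounded by using only
$\E D^2=O(1/n)$, where $n$ is the average block size. The only probabilistic
results quoted in the proofs are the Marcinkiewicz--Zygmund inequality and
Lyapunov's central limit theorem.

The individual tools are known. Localization by convexity is used in
\cite{HP,ZDW}, deterministic inequalities for M-estimators are developed in
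\cite{Ku}, and the reduction to functions of sample means goes back at least to
\cite{BG}. The bias formula is from \cite{RSU}, and truncated weights are a proof
device in \cite{GW}. The estimators, the sample splitting and the theorems are
due to Gu and Chen. Our contribution is the arrangement of the proof. We worked
from the statements in \cite{GC22} and did not have access to the technical
appendices of \cite{GC22,GC23}, so single steps may coincide with theirs.

The paper is organized as follows. Section \ref{sec:pre} gives the setting, and
Section \ref{sec:full} treats a fixed number of blocks. The main results are
Theorems \ref{t2}--\ref{t3} in Section \ref{sec:wd} and Theorems
\ref{t4}--\ref{t5} in Section \ref{sec:dwd}. Section \ref{sec:dis} is a brief
discussion, and the Appendix contains all the proofs. Assumptions and theorems
carry the same numbers as in \cite{GC22}.

\section{Preliminaries}\label{sec:pre}

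There are $K$ independent data blocks, of which the $k$-th is an IID sample
$\{X_{k,i}\}_{i=1}^{n_k}$. Let $N=\sum_k n_k$, $n=N/K$ and $w_k=n_k/N$. The
parameter of block $k$ is
$\theta_k=(\phi^T,\lambda_k^T)^T\in\Theta_k\subset\mathbb{R}^p$, where
$\phi\in\mathbb{R}^{p_1}$ is common to all blocks and $p$ is fixed. As in
\cite{GC22}, the objective function $M(x;\theta)$ is convex in $\theta$. The
local estimator $\hat\theta_k=(\hat\phi_k^T,\hat\lambda_k^T)^T$ is a measurable
minimizer of $\sum_i M(X_{k,i};\theta)$ over $\Theta_k$.

We write $\psi=\nabla_\theta M$, $\dot\psi=\nabla_\theta\psi$ and
$\ddot\psi=\nabla_\theta^2\psi$, the last being a $p\times p^2$ matrix. The norm
$\|\cdot\|$ of an array is the Euclidean norm of its entries; another choice
would change only the constants. Positive constants $c,C,C_i$ may vary from line
to line, but do not depend on $k$, $K$ or the sample sizes. The notation
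$Y=O(Z)$ means that $\|Y\|\le CZ$ at every sample point under consideration.

\begin{assumption}
The ratios $n_k/n_l$ lie in $[c,C]$. When $K$ is fixed, $w_k\to\gamma_k\in(0,1)$.
\end{assumption}

\begin{assumption}[Identifiability]
The function $M_k(\theta)=\E M(X_{k,1};\theta)$ has the unique minimizer
$\theta_k^*=(\phi^{*T},\lambda_k^{*T})^T$ on $\Theta_k$.
\end{assumption}

\begin{assumption}[Compactness]
Each $\Theta_k$ is compact and convex, contains $\theta_k^*$ in its interior,
and lies within distance $r$ of $\theta_k^*$. A fixed compact convex set
$\Phi\subset\mathbb{R}^{p_1}$ contains $\phi^*$ in its interior.
\end{assumption}

\begin{assumption}[Local strong convexity]
For some $\rho_->0$, we have $J_k:=\nabla^2M_k(\theta_k^*)\succeq\rho_-I$ for
all $k$.
\end{assumption}

\begin{assumption}[Smoothness]
For some $\rho>0$, the functions $\dot\psi(x;\cdot)$ and
$\psi(x;\cdot)\psi(x;\cdot)^T$ are Lipschitz on
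$U_k=\{\theta:\|\theta-\theta_k^*\|\le\rho\}\subset\Theta_k$, with constants
$G(x)$ and $B(x)$ respectively. For all $k$, with $X=X_{k,1}$,
\[
\E\|\psi(X;\theta_k^*)\|^{2v_1}+\E\|\dot\psi(X;\theta_k^*)-J_k\|^{2v}
+\E G(X)^{2v}+\E B(X)^{2v}\le C .
\]
\end{assumption}

We put $\bar v=\min\{v,v_1/2\}$. The inclusion $U_k\subset\Theta_k$ is explicit
in \cite{ZDW} and tacit in \cite{GC22}. It prevents the true parameters from
approaching the boundary as $k$ grows, which could give the local estimators a
bias of order $n^{-1/2}$.

Let $\xi_{k,i}$ consist of the first $p_1$ coordinates of
$-J_k^{-1}\psi(X_{k,i};\theta_k^*)$. Define
\[
z_k=n_k^{-1}\sum_{i=1}^{n_k}\xi_{k,i},\qquad H_k=\E\,\xi_{k,1}\xi_{k,1}^T .
\]
Thus $H_k$ is the leading $p_1\times p_1$ block of the sandwich matrix
$J_k^{-1}\E(\psi\psi^T)J_k^{-1}$ at $\theta_k^*$.

\section{Full Sample versus SaC Estimation}\label{sec:full}

The SaC estimator is $\hat\phi^{SaC}=\sum_kw_k\hat\phi_k$. The full sample
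estimator $\hat\phi_{full}$ is the $\phi$-component of a minimizer of
$\sum_{k,i}M(X_{k,i};\phi,\lambda_k)$ subject to $(\phi,\lambda_k)\in\Theta_k$
for all $k$. Let
$A_k=J_{k,\phi\phi}-J_{k,\phi\lambda}J_{k,\lambda\lambda}^{-1}J_{k,\lambda\phi}$
and $\Sigma_k=A_kH_kA_k$. By block inversion, $\Sigma_k$ is the covariance of
$\psi_\phi-J_{k,\phi\lambda}J_{k,\lambda\lambda}^{-1}\psi_\lambda$ at
$\theta_k^*$, as in \cite{GC22}.

\begin{theorem}\label{t1}
Under Assumptions 1--5 with $v\ge1$ and $v_1\ge2$, if $K$ is fixed and
$\bar A=\sum_k\gamma_kA_k$, then
\begin{align*}
\sqrt N(\hat\phi^{SaC}-\phi^*)&\dto\mathcal N\Big(0,\sum_k\gamma_kH_k\Big),\\
\sqrt N(\hat\phi_{full}-\phi^*)&\dto
\mathcal N\Big(0,\bar A^{-1}\sum_k\gamma_k\Sigma_k\,\bar A^{-1}\Big).
\end{align*}
\end{theorem}

The proof shows that both estimation errors equal $\sum_kL_kz_k+O_p(N^{-1})$ for
matrices with $\sum_kL_k=I$. These are $L_k=w_kI$ for the SaC estimator and
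$L_k=(\sum_lw_lA_l)^{-1}w_kA_k$ for the full sample estimator.

\section{Weighted Distributed Estimator}\label{sec:wd}

\subsection{Formulation and efficiency}

\begin{assumption}[Boundedness]
For all $k$, we have $H_k\succeq cI$.
\end{assumption}

The upper bound on $\E\psi\psi^T$ that \cite{GC22} includes here already follows
from Assumption 5. Put $W_k=H_k^{-1}$, $\Omega=\sum_kw_kW_k$ and
$L_k^*=\Omega^{-1}w_kW_k$. Whenever $\sum_kL_k=I$,
\begin{equation}\label{aitken}
\sum_kw_k^{-1}L_kH_kL_k^T
=\Omega^{-1}+\sum_kw_k^{-1}(L_k-L_k^*)H_k(L_k-L_k^*)^T\succeq\Omega^{-1},
\end{equation}
because the cross terms are $\sum_k(L_k-L_k^*)\Omega^{-1}=0$ and its transpose.
This is the Gauss--Markov--Aitken identity. Its left side is the covariance of
$\sqrt N\sum_kL_kz_k$. Hence the weights $L_k^*$ are at least as efficient as
both estimators of Section \ref{sec:full}.

\subsection{Estimated weights and main results}

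Let $\hat H_k$ be the plug-in version of $H_k$, in which $J_k$ and
$\E\psi\psi^T$ are replaced by the sample means of $\dot\psi$ and $\psi\psi^T$ at
$\hat\theta_k$. The WD estimator is
\begin{equation}\label{wd}
\hat\phi^{WD}=\Big(\sum_kw_k\hat H_k^{-1}\Big)^{-1}\sum_kw_k\hat H_k^{-1}\hat\phi_k
\end{equation}
if the right side is defined and belongs to $\Phi$. Otherwise it is
$\hat\phi^{SaC}$.

\begin{theorem}\label{t2}
Under Assumptions 1--6 with $v\ge1$ and $v_1\ge2$,
\[
\E\|\hat\phi^{WD}-\phi^*\|^2\le\frac{C_1}{nK}+\frac{C_2}{n^2}+\frac{C_3K}{n^{\bar v}} .
\]
\end{theorem}

\begin{theorem}\label{t3}
Under the conditions of Theorem \ref{t2}, if $K=o(n)$, then
\[
(\hat\phi^{WD}-\phi^*)^T\Big\{\sum_kn_kH_k^{-1}\Big\}(\hat\phi^{WD}-\phi^*)\dto\chi^2_{p_1}.
\]
\end{theorem}

In \cite{GC22} these theorems are stated for $v,v_1\ge2$. The bound there also
lists terms of orders $(n^2K)^{-1}$ and $n^{-3}$, which are dominated by the
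first two terms above.

\section{Debiased Estimator for Diverging $K$}\label{sec:dwd}

\begin{assumption}[Strong smoothness]
The function $M(x;\cdot)$ is three times differentiable, and
\[
\|\{\ddot\psi(x;\theta)-\ddot\psi(x;\theta')\}(u\otimes u)\|
\le A(x)\|\theta-\theta'\|\,\|u\|^2
\]
for $\theta,\theta'\in U_k$ and $u\in\mathbb{R}^p$. Moreover
$\E A(X_{k,1})^{2v}\le C$, with $v$ as in Assumption 5.
\end{assumption}

Consider a sample of size $m$ from one block, and omit the index $k$. With
$Q=-J^{-1}$ and $d=Q\psi$, all evaluated at $\theta^*$, the bias coefficient of
\cite{RSU} is
\begin{equation}\label{bias}
b=Q\big\{\E(\dot\psi\,d)+\tfrac12(\E\ddot\psi)\,\E(d\otimes d)\big\}.
\end{equation}
Let $\hat b$ be obtained by replacing $J$ and all the expectations with sample
means at $\hat\theta$. The corrected estimator $\hat\theta^{bc}$ is
$\hat\theta-\hat b/m$ if this is defined and belongs to $\Theta$, and is
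$\hat\theta$ otherwise.

Now split each block into two halves of equal size. Half $s\in\{1,2\}$ gives the
matrix $\hat H_{k,s}$, computed at its uncorrected estimator, and the corrected
estimator $\hat\phi^{bc}_{k,s}$. With $s'=3-s$, set
\[
\hat\phi^{dWD}_s=\Big(\sum_kw_k\hat H_{k,s}^{-1}\Big)^{-1}
\sum_kw_k\hat H_{k,s}^{-1}\hat\phi^{bc}_{k,s'}
\]
if the right side is defined and belongs to $\Phi$. Otherwise set
$\hat\phi^{dWD}_s=\sum_kw_k\hat\phi^{bc}_{k,s'}$. (In Algorithm 2 of \cite{GC22}
this last average is printed with the factor $K^{-1}n_k$, which we read as
$N^{-1}n_k$.) The dWD estimator is
$\hat\phi^{dWD}=(\hat\phi^{dWD}_1+\hat\phi^{dWD}_2)/2$.

\begin{theorem}\label{t4}
Under Assumptions 1--7 with $v,v_1\ge4$,
\[
\E\|\hat\phi^{dWD}-\phi^*\|^2\le\frac{C_1}{nK}+\frac{C_2}{n^3}+\frac{C_3K}{n^{\bar v}} .
\]
\end{theorem}

\begin{theorem}\label{t5}
Under the conditions of Theorem \ref{t4}, if $K=o(n^2)$, then
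\[
(\hat\phi^{dWD}-\phi^*)^T\Big\{\sum_kn_kH_k^{-1}\Big\}(\hat\phi^{dWD}-\phi^*)\dto\chi^2_{p_1}.
\]
\end{theorem}

The debiased SaC estimator $\hat\phi^{dSaC}=\sum_kw_k\hat\phi_k^{bc}$ uses the
unsplit blocks. It is covered by the same argument.

\begin{theorem}\label{t6}
Under the conditions of Theorem \ref{t4},
\[
\E\|\hat\phi^{dSaC}-\phi^*\|^2\le\frac{2\sum_kw_k\operatorname{tr}H_k}{nK}
+\frac{C_1}{n^2K}+\frac{C_2}{n^3}.
\]
If also $K=o(n^2)$, then
\[
N^2(\hat\phi^{dSaC}-\phi^*)^T\Big\{\sum_kn_kH_k\Big\}^{-1}(\hat\phi^{dSaC}-\phi^*)\dto\chi^2_{p_1}.
\]
\end{theorem}

\section{Discussion}\label{sec:dis}

Each term in Theorems \ref{t2} and \ref{t4} has a single source in the proof.
The term $(nK)^{-1}$ is a variance, and $n^{-2}$ or $n^{-3}$ is a squared bias.
The term $Kn^{-\bar v}$ bounds the probability that some block has a large
deviation $D$, and it comes from Markov's inequality alone.

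The last term can therefore be improved without changing the argument. For IID
centered variables $Y_i$, $q\ge2$ and $t>0$, the Fuk--Nagaev inequality \cite{FN}
states that
\[
\Prob\Big(\Big|\sum_{i=1}^mY_i\Big|\ge t\Big)
\le C_q\,m\,t^{-q}\E|Y_1|^q+2\exp\{-c_qt^2/(m\E Y_1^2)\}.
\]
Apply it to each coordinate entering $D$, with $q=2\bar v$ and $t$ proportional
to $m$. It gives $\Prob(D>\delta)\le Cm^{1-2\bar v}$ in place of the second bound
in \eqref{mom} below. Hence $Kn^{-\bar v}$ may be replaced by $Kn^{1-2\bar v}$ in
both theorems.

\appendix
\section{Technical Details}
\numberwithin{equation}{section}

\subsection{One data block}

Assume $v\ge1$ and $v_1\ge2$. We fix a block, omit its index, and consider a
sample of size $m$ from it. A bar denotes a mean over this sample. Functions
written without an argument $\theta$ are evaluated at $\theta^*$.

The Lipschitz condition on $\dot\psi$ permits us to take expectations in
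Taylor's formula. For $\|h\|\le\rho$ this gives
\[
\E M(X;\theta^*+h)=\E M(X;\theta^*)+h^T\E\psi+\tfrac12h^T(\E\dot\psi)h+O(\|h\|^3).
\]
Hence $\E\psi=0$ and $\E\dot\psi=J$. For a unit vector $u$ we likewise have
$\rho Ju=\E\psi(X;\theta^*+\rho u)+O(1)$, while
$\|\psi(x;\theta^*+\rho u)\|^2\le\|\psi(x;\theta^*)\|^2+\rho B(x)$. It follows
that $\|J\|\le C$.

Collect the entries of $\psi$, $\dot\psi$ and $\psi\psi^T$ in one vector
$f(x;\theta)$. It is Lipschitz on $U$ with constant
$\Lambda(x)=C\{\|\dot\psi(x;\theta^*)\|+G(x)+B(x)\}$. Define
\[
D=\|\bar f-\E f\|+|\bar\Lambda-\E\Lambda| .
\]
Both $f$ and $\Lambda$ have bounded moments of order $2\bar v\ge2$. The
Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT}, followed by Jensen's
inequality, gives $\E|\bar Y|^q\le C_qm^{-q/2}\E|Y_1|^q$ for IID centered $Y_i$
and $q\ge2$. So, for any fixed $\delta>0$,
\begin{equation}\label{mom}
\E D^{j}\le Cm^{-j/2}\quad(1\le j\le2\bar v),\qquad
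\Prob(D>\delta)\le Cm^{-\bar v}.
\end{equation}
When $D\le1$ we have $\bar\Lambda\le C$, and therefore
\begin{equation}\label{key}
\|\bar f(\theta)-\E f\|\le D+C\|\theta-\theta^*\|\qquad(\theta\in U).
\end{equation}
Put $e=\hat\theta-\theta^*$ and $\ell=-J^{-1}\bar\psi$. Note that $\ell=O(D)$ and
$\E\ell=0$.

\begin{lemma}\label{l1}
There is a constant $\delta\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] At every sample point, $e=O(D)$ and $e=\ell+O(D^2)$. If $D\le\delta$,
then also $\|e\|\le\rho/2$ and $\bar\psi(\hat\theta)=0$.
\item[(b)] Under Assumption 6, $\hat H$ is defined and invertible when
$D\le\delta$. Let $\tilde W=\hat H^{-1}$ if $D\le\delta$, and $\tilde W=W$
otherwise. At every sample point, $\tilde W=W+O(D)$ and
$cI\preceq\tilde W\preceq CI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{key}, we can choose $\rho_1\le\rho/2$ and then
$\delta<\rho_-\rho_1/4$ so that $\nabla^2\bar M(\theta)\succeq\rho_-I/2$ whenever
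$D\le\delta$ and $\|\theta-\theta^*\|\le\rho_1$. Suppose $D\le\delta$, and let
$h$ be the point of the segment $[0,e]$ with $\|h\|=\min\{\|e\|,\rho_1\}$.
Convexity and $\bar M(\hat\theta)\le\bar M(\theta^*)$ give
\[
0\ge\bar M(\theta^*+h)-\bar M(\theta^*)\ge-D\|h\|+\rho_-\|h\|^2/4 .
\]
Thus $\|h\|\le4D/\rho_-<\rho_1$, which forces $h=e$. So $e=O(D)$, and
$\hat\theta$ is an interior minimizer. Integrating the Hessian along the segment
and using \eqref{key}, we obtain
\[
0=\bar\psi(\hat\theta)=\bar\psi+\{J+O(D)\}e,
\]
and hence $e=\ell+O(D^2)$. If instead $D>\delta$, both bounds follow from
$\|e\|\le r\le rD/\delta$ and $D\le D^2/\delta$.

(b) We have $W=F(\E f)$ and $\hat H^{-1}=F(\bar f(\hat\theta))$, where the fixed
map $F$ forms the sandwich matrix and inverts its leading block. The conditions
$\|\E f\|\le C$, $J\succeq\rho_-I$ and $H\succeq cI$ confine $\E f$ to one compact
set for all blocks, and $F$ is smooth near that set. So $F$ has a bounded
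derivative on a neighborhood of the set of fixed width. By \eqref{key} and (a),
$\bar f(\hat\theta)=\E f+O(D)$ when $D\le\delta$. After decreasing $\delta$, we
get $\hat H^{-1}=W+O(D)$ on this event. Since $cI\preceq W\preceq CI$, a further
decrease of $\delta$ gives the eigenvalue bounds. For $D>\delta$ the claims hold
by definition.
\end{proof}

\subsection{Aggregation}

Independence and $\sum_kw_k^2\le\max_kw_k\le C/K$ give the bias--variance bound
\begin{equation}\label{bv}
\E\Big\|\sum_kw_kY_k\Big\|^2\le\frac CK\max_k\E\|Y_k\|^2+\max_k\|\E Y_k\|^2
\end{equation}
for any independent random vectors $Y_k$.

\begin{lemma}\label{l2}
Let the triples $(\tilde W_k,u_k,y_k)$ be independent across $k$. Suppose that
$\tilde W_k$ is symmetric, $cI\preceq\tilde W_k\preceq CI$, $\E y_k=0$ and
\[
\E\|\tilde W_k-W_k\|^2+\E\|u_k\|^2+\E\|y_k\|^2\le C/n .
\]
Put
\[
\tilde\Omega=\sum_kw_k\tilde W_k,\qquad
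T=\tilde\Omega^{-1}\sum_kw_k\tilde W_ku_k,\qquad
R_k=\tilde W_ku_k-W_ky_k .
\]
Let $\hat\phi$ satisfy $\|\hat\phi-\phi^*\|\le C$, and let it equal $\phi^*+T$
whenever an event $\mathcal G$ occurs and $\phi^*+T\in\Phi$. Then
\begin{equation}\label{agg1}
\E\|\hat\phi-\phi^*\|^2\le C\Big\{N^{-1}+\max_k\|\E R_k\|^2+\Prob(\mathcal G^c)\Big\}.
\end{equation}
If moreover $n\to\infty$, $\Prob(\mathcal G^c)\to0$ and
$\sum_kw_kR_k=o_p(N^{-1/2})$, then
\begin{equation}\label{agg2}
\hat\phi-\phi^*=\Omega^{-1}\sum_kw_kW_ky_k+o_p(N^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi^*$ is interior to $\Phi$, on $\mathcal G$ we have either
$\hat\phi-\phi^*=T$ or $\|T\|\ge c$. Therefore
$\|\hat\phi-\phi^*\|^2\le C(\|T\|^2+1_{\mathcal G^c})$. Now use
$\|\tilde\Omega^{-1}\|\le C$ and apply \eqref{bv} to $Y_k=\tilde W_ku_k$, which
has mean $\E R_k$ and second moment at most $C/n$. This proves \eqref{agg1}.

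Next, $S=\sum_kw_kW_ky_k$ is $O_p(N^{-1/2})$ by \eqref{bv}, and
$\E\|\tilde\Omega-\Omega\|\le Cn^{-1/2}$. Hence
\[
T=\tilde\Omega^{-1}\Big(S+\sum_kw_kR_k\Big)=\Omega^{-1}S+o_p(N^{-1/2}).
\]
In particular $T=o_p(1)$, so $\hat\phi=\phi^*+T$ with probability tending to one.
\end{proof}

\subsection{Proofs of Theorems \ref{t2} and \ref{t3}}

Apply Lemma \ref{l2} with the matrices $\tilde W_k$ of Lemma \ref{l1} and with
\[
u_k=\hat\phi_k-\phi^*,\qquad y_k=z_k,\qquad \mathcal G=\bigcap_k\{D_k\le\delta\}.
\]
Here $z_k$ consists of the first $p_1$ coordinates of $\ell_k$. The moment
hypotheses follow from Lemma \ref{l1} and \eqref{mom}. The estimator is bounded,
because it lies in $\Phi$ or within distance $r$ of $\phi^*$. On $\mathcal G$,
the right side of \eqref{wd} is $\phi^*+T$. By Lemma \ref{l1},
\[
R_k=(\tilde W_k-W_k)u_k+W_k(u_k-z_k)=O(D_k^2).
\]
So \eqref{mom} gives $\E\|R_k\|\le C/n$ and
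$\Prob(\mathcal G^c)\le CKn^{-\bar v}$, and \eqref{agg1} is Theorem \ref{t2}.

If $K=o(n)$, then $n\to\infty$ and $\Prob(\mathcal G^c)\le CK/n\to0$. Also
$\sqrt N\,\E\|\sum_kw_kR_k\|\le C\sqrt{K/n}\to0$. Thus \eqref{agg2} gives
\begin{equation}\label{clt}
\sqrt N\,\Omega^{1/2}(\hat\phi^{WD}-\phi^*)
=N^{-1/2}\sum_{k,i}\Omega^{-1/2}W_k\xi_{k,i}+o_p(1).
\end{equation}
The normalized sum on the right has covariance $I$. Its $N$ summands are
independent and centered, with bounded fourth moments, so its Lyapunov ratio is
$O(1/N)$. It therefore converges to $\mathcal N(0,I_{p_1})$. Taking squared norms
proves Theorem \ref{t3}. \qed

\subsection{Bias correction in one data block}

We return to a sample of size $m$ from one block, and put
$e^{bc}=\hat\theta^{bc}-\theta^*$.

\begin{lemma}\label{l3}
Under the conditions of Theorem \ref{t4},
\[
\E\|e^{bc}-\ell\|^2\le Cm^{-2},\qquad \|\E e^{bc}\|\le Cm^{-3/2}.
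\]
\end{lemma}

\begin{proof}
Since $\|e^{bc}\|\le r$, we may assume that $m$ exceeds a fixed constant. Extend
$f$ to $g=(f,\ddot\psi,\dot\psi\otimes\psi)$, and let
$Y=1+\|\psi\|+\|\dot\psi\|+G+B+A$, so that $\E Y^8\le C$. On $U$, each of $\psi$,
$\dot\psi$ and $\ddot\psi$ is bounded by $CY$ and is $CY$-Lipschitz. For
$\ddot\psi$, the bound follows from the Lipschitz property of $\dot\psi$, and the
Lipschitz property follows from Assumption 7 by polarization. Hence
$\Lambda_*=CY^2$ is both a bound and a Lipschitz constant for $g$ on $U$. As in
\eqref{mom},
\[
D_*=D+\|\bar g-\E g\|+|\bar\Lambda_*-\E\Lambda_*|
\quad\text{satisfies}\quad \E D_*^j\le Cm^{-j/2}\quad(1\le j\le4).
\]
Let $V=\nabla^2\bar M(\theta^*)-J$ and
\[
q=Q\big\{V\ell+\tfrac12(\E\ddot\psi)(\ell\otimes\ell)\big\}=O(D_*^2).
\]
Both $V$ and $\ell=\bar d$ are means of $m$ IID centered terms. Only the diagonal
products contribute to $\E q$, so $\E q=b/m$ exactly. We claim that at every
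sample point
\begin{equation}\label{second}
e^{bc}-\ell=O(D_*^2+m^{-1}),\qquad
e^{bc}=\ell+(q-b/m)+O(D_*^3+D_*/m).
\end{equation}
The lemma follows by taking the second moment of the first relation and the mean
of the second.

Suppose that $D_*\le\delta_*$, where $\delta_*\le\delta$ is a small constant. By
Lemma \ref{l1}(a) and the analogue of \eqref{key},
$\bar g(\theta)=\E g+O(D_*)$ on the segment from $\theta^*$ to $\hat\theta$.
Taylor's formula gives
\[
0=\bar\psi(\hat\theta)=\bar\psi+(J+V)e+\tfrac12(\E\ddot\psi)(e\otimes e)+O(D_*^3).
\]
Multiply by $Q$ and substitute $e=\ell+O(D_*^2)$ in the two quadratic terms. The
result is $e=\ell+q+O(D_*^3)$.

By \eqref{bias}, $b$ is a fixed polynomial in the entries of $\E g$ and $J^{-1}$,
and $\hat b$ is the same function evaluated at $\bar g(\hat\theta)$. The
compactness argument of Lemma \ref{l1}(b) gives $b=O(1)$ and $\hat b=b+O(D_*)$.
Since $\|e\|\le\rho/2$ and $m$ is large, $\hat\theta-\hat b/m$ lies in
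$U\subset\Theta$. Thus $e^{bc}=e-\hat b/m$, and \eqref{second} follows.

If $D_*>\delta_*$, each of $e^{bc}$, $\ell$, $q$ and $b/m$ is $O(D_*^2)$, and
$D_*^2\le D_*^3/\delta_*$. So \eqref{second} holds in this case too.
\end{proof}

\subsection{Proofs of Theorems \ref{t4}--\ref{t6}}

A second subscript indicates the half of the block from which a quantity is
computed. Fix $s$, and apply Lemma \ref{l2} to $\hat\phi_s^{dWD}$ with
\[
\tilde W_k=\tilde W_{k,s},\qquad u_k=\hat\phi^{bc}_{k,s'}-\phi^*,\qquad
y_k=z_{k,s'},\qquad \mathcal G=\bigcap_k\{D_{k,s}\le\delta\}.
\]
Its hypotheses follow from Lemmas \ref{l1} and \ref{l3} and \eqref{mom}, and
again $\Prob(\mathcal G^c)\le CKn^{-\bar v}$. The weight $\tilde W_k$ is now
independent of $u_k$. Hence
\begin{align*}
\|\E R_k\|&=\|\E\tilde W_k\,\E u_k\|\le Cn^{-3/2},\\
\E\|R_k\|^2&\le2\,\E\|\tilde W_k-W_k\|^2\,\E\|u_k\|^2+C\,\E\|u_k-y_k\|^2\le Cn^{-2}.
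\end{align*}
The first line and \eqref{agg1} give the bound of Theorem \ref{t4} for each
$\hat\phi_s^{dWD}$, and so for their average.

If $K=o(n^2)$, then $n\to\infty$, and $\Prob(\mathcal G^c)\to0$ because
$\bar v\ge2$. By \eqref{bv},
\begin{equation}\label{rem}
N\,\E\Big\|\sum_kw_kR_k\Big\|^2\le C\Big(\frac1n+\frac K{n^2}\Big),
\end{equation}
which tends to zero. Thus \eqref{agg2} holds for $s=1,2$. Average the two
expansions and use $(z_{k,1}+z_{k,2})/2=z_k$. This shows that $\hat\phi^{dWD}$
also satisfies \eqref{clt}, and proves Theorem \ref{t5}.

Finally, $\hat\phi^{dSaC}-\phi^*=\sum_kw_kz_k+\sum_kw_kR_k$, where now
$R_k=\hat\phi_k^{bc}-\phi^*-z_k$. Lemma \ref{l3} and \eqref{bv} give \eqref{rem}
for these remainders, for every $K$. The first sum has covariance
$N^{-1}\sum_kw_kH_k$, so $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$ yields the MSE bound of
Theorem \ref{t6}. The limit follows from Lyapunov's theorem as before. \qed

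\subsection{Proof of Theorem \ref{t1}}

Here constants may depend on the fixed number $K$. Put
$D=\sum_kD_k=O_p(N^{-1/2})$. Lemma \ref{l1}(a) gives
$\hat\phi^{SaC}-\phi^*=\sum_kw_kz_k+O(D^2)$.

The proof of Lemma \ref{l1}(a) uses only convexity, the conditions on the
parameter set, the lower bound on $J$, and the gradient and Hessian components of
\eqref{key}. These hold, with $D$ replaced by $CD$, for the pooled objective
$\sum_kw_k\bar M_k(\phi,\lambda_k)$, where $\bar M_k$ is the sample mean of $M$ in
block $k$. Indeed its population Hessian is at least $\rho_-\min_kw_k$ times the
identity. So, up to $O(D^2)$, the error of the pooled estimator is the minimizer
$(x,t_1,\dots,t_K)$ of the quadratic approximation
\[
\sum_kw_k(h_k-\ell_k)^TJ_k(h_k-\ell_k),\qquad h_k=(x^T,t_k^T)^T .
\]
Minimizing over each $t_k$ leaves $\sum_kw_k(x-z_k)^TA_k(x-z_k)$. Therefore
\[
\hat\phi_{full}-\phi^*=\Big(\sum_kw_kA_k\Big)^{-1}\sum_kw_kA_kz_k+O(D^2).
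\]
Both limits follow, since the vectors $\sqrt{n_k}\,z_k$ are independent and
converge to $\mathcal N(0,H_k)$. \qed

\end{document}
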